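\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{asp}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Cone}{\mathcal C}
\newcommand{\Gen}{\mathcal G}
\newcommand{\1}{\boldsymbol 1}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Fast switching and slow diffusion with degenerate noise]{Fast Switching and Slow Diffusion with Degenerate Noise: Bracket Conditions, the Optimal Range of Scales, and SRB Limits}
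\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the invariant measures of a diffusion with Markovian switching when the switching rate $1/\eps$ is large and the noise intensity $\delta$ is small. Du, Hening, Nguyen and Yin proved that they converge to the occupation measure of a limit cycle of the averaged equation if, at every equilibrium, the stronger of the two noises points out of the stable space. We show that it is enough for one iterated Lie bracket of the drift and diffusion fields to do so, whichever noise is stronger, provided that $(\eps+\delta)\log\log(1/\min\{\eps,\delta\})\to0$. This range is optimal, even for uniformly elliptic noise. For analytic Stratonovich equations, no weaker local condition at a hyperbolic equilibrium suffices. We also allow unstable cycles and nonhyperbolic linearly unstable equilibria, and we bound their mass explicitly. Under a bracket condition in all unstable directions, the results extend to hyperbolic basic sets, and the limits are combinations of the SRB measures of the attractors.
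\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A deterministic model usually has many invariant measures. One way to select the observable ones is to add noise and ask which measures survive as the noise is removed. Models in ecology and engineering often contain two kinds of noise: small continuous fluctuations, and an environment that jumps among finitely many regimes. These need not be of the same size, and they need not act in every direction.

Let $\alpha^\eps$ be a Markov chain on $\M=\{1,\dots,m_0\}$ with generator $Q/\eps$, where $Q$ is irreducible with stationary distribution $\nu$. Let $W$ be an independent $m$-dimensional Brownian motion. For $\eps>0$ and $\delta\ge0$, consider the equation in $\R^d$
\begin{equation}\label{sde}
dX(t)=(f+\delta g)(X(t),\alpha^\eps(t))\,dt+\sqrt\delta\,\sigma(X(t),\alpha^\eps(t))\,dW(t).
\end{equation}
We write $f_i,g_i,\sigma_i$ for the coefficients in state $i$, and $\sigma_{ij}$ for the columns of $\sigma_i$. The choice $g=0$ gives the It\^o equation, and $g_i=\frac12\sum_jD\sigma_{ij}\,\sigma_{ij}$ gives the Stratonovich equation. As
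\[
h:=\eps+\delta\to0,
\]
the solutions approach, on bounded time intervals, the flow $\Phi_t$ of the averaged field $\bar f=\sum_i\nu_if_i$. We ask what happens to the invariant probability measures $\mu^{\eps,\delta}$ of $(X,\alpha^\eps)$.

Holland \cite{Hol78} treated a diffusion without switching whose limit equation has a stable cycle and finitely many sources. Du, Hening, Nguyen and Yin \cite[Theorem 1.1]{DHNY}, extending \cite{NDY}, allowed switching and hyperbolic saddles. They proved that tight invariant measures converge to the occupation measure of the cycle if the following holds at each equilibrium $x^*$, whose stable space we denote by $E^s$:
\begin{equation}\label{old}
\begin{array}{ll}
\text{some }f_i(x^*)\notin E^s, &\text{when }\delta/\eps\to0;\\
\text{some }\sigma_{ij}(x^*)\notin E^s, &\text{when }\delta/\eps\to\infty;\\
\text{one of these two conditions}, &\text{when }\delta/\eps\to l\in(0,\infty).
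\end{array}
\end{equation}
This is the strongest result on the question that we know for \eqref{sde}. It does not apply when only the weaker noise points out of $E^s$, or when neither does.

More is known for a single noise. Limit measures live on stable sets when the diffusion is nondegenerate \cite{FW,DGL}, and in certain degenerate models accessible to large deviations \cite{JWZZ,CEM}. On a hyperbolic attractor, the zero-noise limit is the Sinai--Ruelle--Bowen (SRB) measure for elliptic diffusions \cite{Kif74} and for small absolutely continuous random perturbations of diffeomorphisms \cite{You86}. Bedrossian, Blumenthal, Callis and Liss \cite{BBCL} proved logarithmic exit times from unstable equilibria for a class of equations with additive noise that satisfy the parabolic H\"ormander condition. Their estimate is the closest precedent for ours.

We replace \eqref{old} by a bracket condition in which both noises take part, and we determine exactly how different $\eps$ and $\delta$ may be. We also allow much more general averaged dynamics. The rest of this section states the results and outlines the argument. Section \ref{s:exit} contains the exit estimates, Section \ref{s:main} proves the main theorem and its applications, and Section \ref{s:sharp} proves the two optimality theorems. A standard averaging lemma is proved in the appendix.

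\subsection{Assumptions and main results}

\begin{asp}\label{asp}
\begin{enumerate}
\item[(i)] The coefficients are locally Lipschitz, and the solutions of \eqref{sde} do not explode.
\item[(ii)] There are finitely many disjoint compact $\Phi$-invariant sets, called Morse sets, and a continuous function $L:\R^d\to\R$ with compact sublevel sets. The function $L$ is constant on each Morse set and strictly decreasing along all other trajectories.
\end{enumerate}
\end{asp}

By Conley's construction of Lyapunov functions \cite{Con78}, (ii) holds for any Morse decomposition of a compact global attractor. This is the setting of \cite{DHNY}, where every orbit converges to a Morse set.

A Morse set $\Lambda$ \emph{has an unstable bundle} if the coefficients are $C^\infty$ near $\Lambda$ and there is a continuous $D\Phi_t$-invariant splitting $\R^d=E^u_x\oplus E^c_x$, $x\in\Lambda$, with $\dim E^u_x=d_u\ge1$, such that for some $c>0$
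\[
|D\Phi_t(x)v|\ge ce^{ct}\max\{|v|,\,|D\Phi_t(x)w|\},\qquad t\ge0,\ v\in E^u_x,\ w\in E^c_x,\ |w|\le|v|.
\]
Let $\pi^u_x$ and $\pi^c_x$ be the projections of the splitting, and let $W^u(x)$ be the strong unstable manifold of $x$ \cite{HPS}. We call $\Lambda$ \emph{thin} if $W^u(x)\cap\Lambda=\{x\}$ for all $x\in\Lambda$. We call a Borel set $S\subset\Lambda$ \emph{$u$-null} if it has zero volume in every leaf $W^u(x)$.

An equilibrium with an eigenvalue of positive real part is thin, and so is a periodic orbit with a multiplier outside the unit circle. In these two cases $E^u$ is the full unstable space, and hyperbolicity is not required.

Choose one of the following pairs, consisting of a family $\V$ of vector fields and a scale $r>0$:
\[
\begin{array}{lll}
\text{(A)}&\V=\{f_i\},&r=\eps;\\
\text{(B)}&\V=\{\bar f,\sigma_{ij}\},&r=\delta;\\
\text{(C)}&\V=\{f_i,\sigma_{ij}\},&r=\min\{\eps,\delta\}.
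\end{array}
\]
Let $\Lie(x)$ be the span at $x$ of the fields in $\V$ and all their iterated Lie brackets. We say that $\Lambda$ has \emph{rank at least $\ell$} if every forward orbit in $\Lambda$ contains a point $x$ with $\dim\pi^u_x\Lie(x)\ge\ell$. For a hyperbolic equilibrium $x^*$, rank at least one means that $\Lie(x^*)\not\subset E^s$. The only restriction that we place on the two scales is
\begin{equation}\label{range}
h\log\log(1/r)\to0 .
\end{equation}
For $A\subset\R^d$ we write $\mu(A)$ for $\mu(A\times\M)$.

\begin{thm}\label{t:main}
Let Assumption \ref{asp} hold, and let $\Lambda$ be a Morse set with an unstable bundle.
\begin{enumerate}
\item[(a)] Suppose that $\Lambda$ is thin and has rank at least one, or that $\Lambda$ is $u$-null and has rank $d_u$. Then there are a neighborhood $U$ of $\Lambda$ and constants $C,\kappa>0$ such that, for all small $h$, every invariant probability measure satisfies
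\[
\mu^{\eps,\delta}(U)\le C\log(1/r)\,e^{-\kappa/(\eps+\delta)}.
\]
\item[(b)] Suppose that $\Lambda$ has rank $d_u$. Then every weak limit of invariant probability measures, taken along a sequence with $h\to0$ that satisfies \eqref{range}, gives zero mass to all $u$-null subsets of $\Lambda$.
\end{enumerate}
\end{thm}

Part (a) requires neither tightness nor uniqueness of the invariant measures. The next two theorems show that its hypotheses are sharp. Put $g_i^\circ=g_i-\frac12\sum_jD\sigma_{ij}\,\sigma_{ij}$.

\begin{thm}\label{t:nec}
Let Assumption \ref{asp} hold, and let $x^*$ be a hyperbolic equilibrium near which the coefficients are real analytic. Suppose that the fields $f_i,\sigma_{ij},g_i^\circ$ and all their brackets take values in $E^s$ at $x^*$. Then the coefficients can be changed outside a neighborhood of $x^*$, without changing $\bar f$, so that \eqref{sde} has invariant probability measures that converge to $\boldsymbol\delta_{x^*}\otimes\nu$ as $h\to0$.
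\end{thm}

We have $g^\circ=0$ for Stratonovich equations, for It\^o equations with additive noise, and for pure switching. For such analytic systems, and within the range \eqref{range}, the local coefficients therefore force the limit measures to avoid $x^*$ \emph{if and only if} $\Lie(x^*)\not\subset E^s$ for the family (C).

\begin{thm}\label{t:range}
For every $c>0$ there are two smooth It\^o systems in $\R^4$ with the following properties. They satisfy Assumption \ref{asp}, and their Morse sets are a stable cycle $\Gamma$ and three hyperbolic equilibria, each of rank at least one for \textup{(C)}. Invariant probability measures exist and form a tight family. No sequence of these measures with $h\to0$ converges to a measure carried by $\Gamma$ if
\begin{enumerate}
\item[(I)] $\eps\log\log(1/\delta)\ge c$, for the first system, in which $\sigma$ is the identity matrix;
\item[(II)] $\delta\log\log(1/\eps)\ge c$, for the second system.
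\end{enumerate}
\end{thm}

If \eqref{range} fails for $r=\min\{\eps,\delta\}$, then (I) or (II) holds along a subsequence for some $c$. Hence \eqref{range} describes exactly the sequences of scales for which the bracket condition always suffices.

\subsection{Applications of Theorem \ref{t:main}}

In the next two statements the pair $(\V,r)$ may depend on the Morse set, and each pair that is used is assumed to satisfy \eqref{range}.

\begin{thm}\label{t:cycle}
Let Assumption \ref{asp} hold, and let one Morse set be a periodic orbit $\Gamma$ of period $T_\Gamma$. Suppose that every other Morse set is thin and has rank at least one. If $(\mu^{\eps,\delta})$ is tight, then for every bounded continuous $\varphi$ and every $y\in\Gamma$,
\[
\lim_{h\to0}\int\varphi\,d\mu^{\eps,\delta}=\frac1{T_\Gamma}\int_0^{T_\Gamma}\sum_i\nu_i\,\varphi(\Phi_ty,i)\,dt .
\]
At a hyperbolic equilibrium that satisfies \eqref{old}, the smoothness requirement can be reduced to $\bar f\in C^1$.
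\end{thm}

By its last sentence, this theorem contains \cite[Theorem 1.1]{DHNY}.

\begin{thm}\label{t:srb}
Let Assumption \ref{asp} hold with smooth coefficients, and let every Morse set be a hyperbolic equilibrium or a hyperbolic basic set. Suppose that those with $d_u\ge1$ have rank $d_u$; for equilibria and periodic orbits, rank at least one is enough. Then every weak limit of $(\mu^{\eps,\delta})$ as $h\to0$ has the form $\bar\mu\otimes\nu$, where $\bar\mu$ is a convex combination of the SRB measures of the attractors. In particular, if there is only one attractor, a tight family converges to the product of its SRB measure and $\nu$.
\end{thm}

Here the SRB measure of a sink or a stable cycle is its unique invariant probability measure.

\begin{rmk}
The two noises can succeed together where each fails alone. Suppose that, near the origin of $\R^2$, we have $\bar f=(-x,y)$, $f_\pm=\bar f\pm(0,x^n)$ with $n\ge1$, and $\sigma=(1,0)$. Then \eqref{old} fails in all three regimes, and the rank is zero for (A) and for (B). Bracketing $f_+-f_-$ with $\sigma$ a total of $n$ times gives $(0,2\,n!)$, so the rank is one for (C).
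\end{rmk}

\begin{rmk}
The unstable bundle cannot be replaced by Lyapunov instability. For $dx=-x\,dt+\sqrt\delta\,dW$, $dy=(x^2-y^2-y^3)\,dt$, the brackets span the plane and the origin is unstable. Yet the half-plane $y\ge0$ is invariant, and the invariant measures that it carries converge to $\boldsymbol\delta_0$.
\end{rmk}

\begin{rmk}
Some questions remain open. We do not treat state-dependent rates $Q(x)$, an extension that is outlined in \cite{DHNY} under \eqref{old}. When $g^\circ\ne0$, we do not decide the case in which only brackets involving $g^\circ$ leave $E^s$. We do not claim that full rank is necessary on a chaotic basic set, and we do not compute the weights in Theorem \ref{t:srb}.
\end{rmk}

\subsection{Outline of the proof of Theorem \ref{t:main}}

As in \cite{Hol78,DHNY}, we compare two time scales. A stationary trajectory near a Morse set stays there for a time of order $e^{\kappa/h}$ (Lemma \ref{l:trap}). We show that the noise acts within a time of order $\log(1/r)$, and \eqref{range} says that this is shorter.

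A large deviation of the weaker noise is too expensive for this purpose, so we use only events whose probability is bounded below. We build short pieces of noise that depend on finitely many parameters, namely holding times of the chain and shifts of $W$. Finite differences in these parameters produce the Lie brackets. It follows that the noise spreads any initial point over discs of size $r^C$ that lie in an unstable cone (Proposition \ref{p:spread}). The random flow then expands these discs to macroscopic size in time $O(\log(1/r))$ (Lemma \ref{l:expand}).

The use of holding times as parameters comes from \cite{BH,BLMZ}. The argument that gains one dimension at a time is a quantitative form of Krener's \cite{Kre74}. The expansion of discs with bounded distortion goes back to \cite{BR,PS82}.

\section{Exit estimates near the Morse sets}\label{s:exit}

Throughout, $h$ is small. The positive constants $C,c,\kappa$ may change from line to line, but they do not depend on $\eps$, $\delta$ or the invariant measure $\mu=\mu^{\eps,\delta}$. We write $\|\cdot\|_n$ for the $C^n$ norm on $\R^d$, and $S_\gamma$ for the open $\gamma$-neighborhood of a set $S$. The following lemma is proved in the appendix. Its first part is \cite[Lemma 2.2]{DHNY}.

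\begin{lm}\label{l:avg}
Let $T,\gamma>0$.
\begin{enumerate}
\item[(i)] Uniformly for $x$ in a compact set, $\PP_{x,i}\{\sup_{t\le T}|X(t)-\Phi_tx|>\gamma\}\le Ce^{-\kappa/h}$.
\item[(ii)] If the coefficients are smooth with compact support, the stochastic flow $\Psi_t$ of \eqref{sde} satisfies $\PP\{\|\Psi_t-\Phi_t\|_2>\gamma\}\le Ce^{-\kappa/h}$ for all $t\le T$ and every initial state of the chain.
\end{enumerate}
\end{lm}

\begin{lm}\label{l:trap}
\begin{enumerate}
\item[(i)] If a compact set $\K$ meets no Morse set, then $\mu(\K)\le Ce^{-\kappa/h}$.
\item[(ii)] Let $U$ be a bounded open neighborhood of a Morse set $\Lambda$, and suppose that $\overline U$ meets no other Morse set. Then for all $t\ge0$,
\[
\PP_\mu\{X([0,t])\subset U\}\ge\mu(U)-C(1+t)e^{-\kappa/h}.
\]
\end{enumerate}
\end{lm}

\begin{proof}
(i) Let $x\in\K$. Choose a level $a\in(L(\Phi_1x),L(x))$ that $L$ does not take on any Morse set. The set $D=\{L\le a\}$ is compact, and $\Phi_1(D)\subset\{L<a\}$. By Lemma \ref{l:avg}, $x$ has a neighborhood $N$, disjoint from $D$, from which $X(1)\in D$ with probability at least $1/2$. Stationarity and Lemma \ref{l:avg} give
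\[
\tfrac12\mu(N)\le\PP_\mu\{X(0)\notin D,\ X(1)\in D\}=\PP_\mu\{X(0)\in D,\ X(1)\notin D\}\le Ce^{-\kappa/h}.
\]
Finitely many such neighborhoods cover $\K$.

(ii) Choose an open set $N\supset\Lambda$ and $t_0>0$ with $\Phi_{[0,t_0]}(\overline N)\subset U$. Suppose that $X$ starts in $U$ and leaves it by time $t$. Then there is $j\le t/t_0$ such that either $X(jt_0)\in\overline U\setminus N$, or $X(jt_0)\in N$ and $X$ leaves $U$ within the next $t_0$ units of time. By (i) and Lemma \ref{l:avg}, each of these events has probability at most $Ce^{-\kappa/h}$.
\end{proof}

\subsection{Cones and discs}

For the rest of this section, $\Lambda$ has an unstable bundle and rank at least $\ell\ge1$. We make two reductions.

First, in case (B) we assume that $\eps\le\delta^2$. Indeed, the rank for (C) is at least the rank for (B), and $\min\{\eps,\delta\}\ge\delta^2$ when $\eps>\delta^2$. So in that range, case (B) of Theorem \ref{t:main} follows from case (C).

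Second, we cut off the coefficients so that they are smooth, compactly supported, and unchanged on a neighborhood $U_0$ of $\Lambda$. This does not affect trajectories until they leave $U_0$. We extend the splitting continuously to $\overline{U_0}$.

The space $\Lie(x)$ is spanned by the brackets $[V_1,[V_2,\dots,[V_{j-1},V_j]\dots]]$ with $j\ge1$ and \emph{letters} $V_n\in\V$. In case (B) we only need brackets whose last letter is not $\bar f$. For $j\ge2$ this follows from antisymmetry. For $j=1$ it follows because $\pi^u\bar f=0$ on $\Lambda$, since this field is bounded, invariant, and expanded by $D\Phi_t$.

By compactness, there are such brackets $B_1,\dots,B_q$, an open set $O$ with $\overline O\subset U_0$, and constants $T_0,c_0,K>0$ with the following properties. Every orbit in $\Lambda$ enters $O$ before time $T_0$. At every $y\in O$, some $\ell$ of the vectors $B_l(y)$ are the columns of a matrix $A(y)$ that satisfies
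\[
2c_0|v|\le|\pi^u_yA(y)v|\le|v|/(2c_0),\qquad |\pi^c_yA(y)v|\le\tfrac12K|\pi^u_yA(y)v|,\qquad v\in\R^\ell .
\]
Define the cones $\Cone_y=\{w:|\pi^c_yw|\le K|\pi^u_yw|\}$. A \emph{disc of size $s$} is a $C^1$ map $\phi:\{v\in\R^\ell:|v|\le2s\}\to U_0$ such that, for all $v,v'$ and all $y$ in its image,
\[
\phi(v)-\phi(v')\in\Cone_y,\qquad c_0|v-v'|\le|\pi^u_y(\phi(v)-\phi(v'))|\le|v-v'|/c_0 .
\]
Let $m_\phi$ be the image under $\phi$ of the uniform distribution on the smaller ball $\{|v|\le s\}$. There is $\beta_0>0$ such that $\phi$ is a disc whenever, for some $y\in O$,
\begin{equation}\label{disc}
|\phi-y|\le\beta_0\quad\text{and}\quad\|D\phi-A(y)\|\le\beta_0\quad\text{everywhere}.
\end{equation}

\subsection{The noise spreads points over discs}

Let $k$ be the greatest length of $B_1,\dots,B_q$, and put $b=kd+2$. Form a word $V_1,\dots,V_J$ by writing the letters of $B_1$ in order $d$ times, then those of $B_2$ in order $d$ times, and so on. Each copy of the letters of a bracket is called a \emph{round}.

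A family $(G^\theta)_{\theta\in[0,1]}$ of smooth maps of $\R^d$ is an \emph{$\eta$-step along $V$} if $\|G^\theta-\id\|_{2k+1}\le\eta$ for all $\theta$ and one of the following holds.
\begin{itemize}
\item The family is smooth in $\theta$, with $\|\partial_\theta G^\theta-rV\|_{2k+1}\le\eta r$ and $\|\partial_\theta^2G^\theta\|_0\le1$.
\item We are in case (B), $V=\bar f$, the family is constant on $[0,\frac12)$ and on $[\frac12,1]$, and $\|G^1-G^0-\frac r2V\|_{2k+1}\le\eta r$.
\end{itemize}

\begin{lm}\label{l:span}
Let $\beta>0$. For all sufficiently small $\eta$ and $r$, the following holds. Let $G_n^\theta$ be an $\eta$-step along $V_n$ for $1\le n\le J$, let $x\in\R^d$, and put
\[
H(\theta)=G_J^{\theta_J}\circ\dots\circ G_1^{\theta_1}(x),\qquad\theta\in[0,1]^J.
\]
Then for all $\theta$ in a set of measure at least $2^{-J}$, and for every $l\le q$, there is $u\in\R^J$ with
\[
|u|\le r^{-b},\qquad|DH(\theta)u-B_l(x)|\le\beta .
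\]
\end{lm}

\begin{proof}
Write $G^*Y=(DG)^{-1}\,Y\circ G$ for the pullback of a vector field. Both kinds of steps satisfy $\|G^{\theta+1/2}-G^\theta-\frac r2V\|_{2k+1}\le\eta r$ for $\theta<\frac12$. Differentiating $G\mapsto G^*Y$ along the segment from $G^\theta$ to $G^{\theta+1/2}$, we get
\begin{equation}\label{diff}
\big\|(G^{\theta+1/2})^*Y-(G^\theta)^*Y-\tfrac r2[V,Y]\big\|_{n-2}\le C\eta r\|Y\|_n,\qquad2\le n\le2k .
\end{equation}

Consider a round for $B_l$ that occupies the positions $n+1,\dots,n+j$. Its last step is smooth in $\theta$. By the chain rule,
\begin{equation}\label{chain}
\partial_{\theta_{n+j}}H=r\,D(G_J\circ\dots\circ G_1)(x)\,v,\qquad v=\big(G_1^*\cdots G_{n+j-1}^*\widetilde V\big)(x),
\end{equation}
where $\widetilde V=r^{-1}(DG_{n+j})^{-1}\partial_\theta G_{n+j}$ satisfies $\|\widetilde V-V_{n+j}\|_{2k}\le C\eta$. The vector $v$ is bounded, and it depends only on $\theta_1,\dots,\theta_{n+j}$.

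Take successive differences of $v$, with increment $\frac12$, in the variables $\theta_{n+j-1},\dots,\theta_{n+1}$. By \eqref{diff}, the resulting alternating sum of $2^{j-1}$ values of $v$ equals
\[
(r/2)^{j-1}\big(B_l(x)+O(\eta)\big).
\]
Let $e$ be a unit vector with $e\cdot B_l(x)\ge\beta/2$. If $\eta$ is small, at least one of these values satisfies
\begin{equation}\label{gain}
|e\cdot v|\ge cr^k .
\end{equation}
So, whatever the earlier parameters are, \eqref{gain} holds for a fraction at least $2^{-j}$ of the parameters of this round.

Now go through the $d$ rounds for $B_l$, keeping track of a subspace $E$ that starts as $\{0\}$. If $B_l(x)$ is at distance less than $\beta/2$ from $E$, call the round successful and do nothing. Otherwise, let $e$ be the direction of the component of $B_l(x)$ orthogonal to $E$. Call the round successful if \eqref{gain} holds, and in that case add $v$ to $E$. The vector $e$ depends only on earlier parameters. By Fubini's theorem, all rounds for all $l$ are successful on a set of measure at least $2^{-J}$.

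On this set, $B_l(x)$ ends up within $\beta/2$ of $E$, because $\dim E$ can increase at most $d$ times. Each added vector is bounded and lies at distance at least $cr^k$ from the span of the previous ones. Hence the projection of $B_l(x)$ onto $E$ is a combination of these vectors with coefficients $O(r^{-kd})$. Since $D(G_J\circ\dots\circ G_1)=I+O(\eta)$, the lemma follows from \eqref{chain}.
\end{proof}

\begin{prop}\label{p:spread}
Let $s=r^{2b+2}$. There are constants $p,\gamma_0>0$, a state $i_*$, and a random time $\tau\le T_0+1$ independent of $(\alpha^\eps,W)$, such that
\[
\E_{x,i}\,\psi(X(\tau),\alpha^\eps(\tau))\ge p\,\inf_\phi\int\psi(z,i_*)\,m_\phi(dz)
\]
for all $x\in\Lambda_{\gamma_0}$, $i\in\M$ and Borel functions $\psi\ge0$. The infimum is over all discs of size $s$.
\end{prop}

\begin{proof}
\emph{Step 1: one piece of noise.} Fix a path of the chain on an interval of length $t$. Let $(a_u)_{u\in[0,1]}$ be this path in rescaled time, and let $\lambda_i$ be the fraction of time that it spends in $i$. In this step, $i$ ranges over the visited states. Let $\widetilde W$ be a Brownian motion, and put $Z_i=\int_0^1\1_{\{a_u=i\}}\,d\widetilde W_u$. For a parameter $\xi=(t,\varsigma,(w_i))$, with $\varsigma\in\R$ and $w_i\in\R^m$, let $Y(x;\xi)$ be the value at time $1$ of the solution of
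\[
dY=\big[t(f+\delta g)(Y,a_u)+\sigma(Y,a_u)w_{a_u}\big]\,du+\varsigma\,\sigma(Y,a_u)\,d\widetilde W_u,\qquad Y_0=x .
\]
It has a version that is smooth in $(x,\xi)$ \cite[Section 4.6]{Kun90}. The supremum of each derivative over $x\in\R^d$ and $|\xi|\le1$ has expectation bounded uniformly in $a$ and $\delta\le1$. This follows from the usual moment bounds and Sobolev's inequality. Taylor's formula at $\xi=0$ gives
\[
Y(x;\xi)=x+t\sum_i\lambda_i(f_i+\delta g_i)(x)+\sum_i\sigma_i(x)(\varsigma Z_i+\lambda_iw_i)+R(x;\xi),
\]
where $R$ and $\partial_\xi R$ vanish at $\xi=0$.

Given vectors $z_i\in\R^m$, substitute $\varsigma=\sqrt{\delta t}$ and $w_i=(z_i-\varsigma Z_i)/\lambda_i$. We obtain the map
\begin{equation}\label{taylor}
G=\id+t\sum_i\lambda_i(f_i+\delta g_i)+\sum_i\sigma_iz_i+R .
\end{equation}
This is the flow map of \eqref{sde} over the interval, driven by a Brownian path conditioned on
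\[
\sqrt\delta\int\1_{\{\alpha^\eps=i\}}\,dW=z_i .
\]
To see this, note that for fixed $w$ the map $Y$ is the flow driven by a Cameron--Martin translate of $\widetilde W$. Below, $z$ has a density and is independent of $\widetilde W$. By Fubini's theorem, the identification therefore remains true almost surely after the substitution. Under the true law, given the chain, the $z_i$ are independent with distributions $N(0,\delta t\lambda_iI)$. If $\delta=0$, we simply take $z=w=0$.

\emph{Step 2: random steps.} For each letter $V$ of the word we use an independent piece of noise, of duration $t\in[r,2r]$.

In cases (A) and (C), the chain is held in state $i$ for the letters $f_i$ and $\sigma_{ij}$. This has probability at least $c$, because $r\le\eps$. In case (B), the chain starts in state $1$ and is conditioned to end in state $1$ and to satisfy $\max_i|\lambda_i-\nu_i|\le\delta^{1/4}$. This also has probability at least $c$, because $\E(\lambda_i-\nu_i)^2=O(\eps/r)=O(\delta)$.

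Let the $z_i^0$ be independent and uniform on the cube $[0,\sqrt{\delta r}]^m$. Define $G^\theta$ by \eqref{taylor} with the following choices.
\begin{itemize}
\item For $V=f_i$, take $t=r(1+\theta)$ and $z=z^0$.
\item For $V=\sigma_{ij}$, take $t=r$, and obtain $z$ from $z^0$ by adding $\theta r$ to the $j$th coordinate of $z^0_i$.
\item For $V=\bar f$ in case (B), take $t=r$ when $\theta<\frac12$ and $t=\frac32r$ when $\theta\ge\frac12$. Use independent copies of $(a,\widetilde W)$ on the two halves, but the same $z=z^0$.
\end{itemize}
Whenever a letter $\sigma_{ij}$ occurs we have $r\le\delta$, and so $r\le\sqrt{\delta r}$. Also, the visited states have $\lambda_i\ge c$. Hence, for each fixed $\theta$, the law of the piece is at most $C$ times the true law of the noise on an interval of the same length.

In all cases, $\xi$, $\partial_\theta\xi$ and $\partial^2_\theta\xi$ are $O(r+\sqrt{\delta r})$ in probability, uniformly in $\theta$. Therefore $R$, $\partial_\theta R$ and $\partial_\theta^2R$ are
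\[
O(r^2+\delta r)=o(r)
\]
in probability, in every $C^n$ norm and uniformly in $\theta$. By \eqref{taylor}, for any fixed $\eta$, the family $G^\theta$ is an $\eta$-step along $V$ with probability tending to one as $h\to0$.

Before each piece we insert a link. This is a piece of true noise of duration $\eps$, conditioned so that the chain ends in the state where the next piece begins. The conditioning has probability at least $c$, because $e^Q$ has positive entries. The flow map of a link does not depend on $\theta$, and it tends to the identity in probability in every $C^n$ norm. We absorb it into the following step.

Let $t(\theta)$ be the total duration, which is deterministic for given $\theta\in[0,1]^J$. Let $i_*$ be the final state. Let $H$ be as in Lemma \ref{l:span}, with a starting point $y\in O$. By the Markov property,
\begin{equation}\label{dom}
\E_{y,i}\,\psi\big(X(t(\theta)),\alpha^\eps(t(\theta))\big)\ge c\,\E\,\psi(H(\theta),i_*)\qquad\text{for every }\theta .
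\end{equation}

\emph{Step 3: discs.} Take $\beta=\beta_0/(2\sqrt\ell)$, and take $\eta\le\beta_0/J$ as in Lemma \ref{l:span}. With probability at least $\frac12$, all $J$ families are $\eta$-steps. Fix such a realization.

Divide $[0,1]^J$ into dyadic cubes of a common side length in $[r^{b+1}/2,\,r^{b+1}]$. Inside each cube, $H$ has bounded second derivatives. Let $I$ be a cube that meets the set given by Lemma \ref{l:span}. Then there is a $J\times\ell$ matrix $\mathsf U$ with $\|\mathsf U\|\le\sqrt\ell\,r^{-b}$ such that
\[
\|DH\,\mathsf U-A(y)\|\le\beta_0/2+Cr\le\beta_0\qquad\text{throughout }I .
\]
Let $I'$ be the concentric cube with half the side length. For $|v|\le2s$ we have $|\mathsf Uv|=O(r^{b+2})$, so $I'+\mathsf Uv\subset I$. By \eqref{disc}, the map $\phi_\theta(v)=H(\theta+\mathsf Uv)$ is a disc for every $\theta\in I'$. Translation invariance of Lebesgue measure gives
\[
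\int_I\psi(H(\theta),i_*)\,d\theta\ge\int_{I'}\int\psi(z,i_*)\,m_{\phi_\theta}(dz)\,d\theta\ge2^{-J}|I|\inf_\phi\int\psi(z,i_*)\,m_\phi(dz).
\]
These cubes have total volume at least $2^{-J}$. Together with \eqref{dom}, this proves the required inequality for starting points in $O$ and the time $t(\theta)$, with $\theta$ uniform on $[0,1]^J$.

Finally, let $\tau_0$ be independent and uniform on $[0,T_0]$. By compactness and Lemma \ref{l:avg}, we have $\PP_{x,i}\{X(\tau_0)\in O\}\ge c$ for all $x$ in some $\Lambda_{\gamma_0}$. Take $\tau=\tau_0+t(\theta)$.
\end{proof}

\subsection{The flow expands the discs}

Choose $T$ so that $|D\Phi_t(x)v|\ge10\max\{|v|,|D\Phi_t(x)w|\}$ for $t\ge T$ and $x,v,w$ as in the definition of the unstable bundle. A sequence of maps $(F_n)$ is a \emph{$\gamma$-sequence} if there is $t_*\in[T,2T]$ with $\|F_n-\Phi_{t_*}\|_2\le\gamma$ for all $n$. We write $z_0=z$ and $z_{n+1}=F_n(z_n)$.

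We use the standard cone estimates \cite{HPS}. Fix a small $\rho>0$. Let $\gamma$ be small, let $z_n,z_{n+1}\in\Lambda_\gamma$, and let $A$ lie in the convex hull of $\{DF_n(y):|y-z_n|\le\rho\}$. Then $A$ is nearly block diagonal with respect to the splittings at $z_n$ and $z_{n+1}$. Consequently:
\begin{enumerate}
\item[(C1)] $A\Cone_{z_n}\subset\Cone_{z_{n+1}}$, and $|\pi^u_{z_{n+1}}Aw|\ge2|\pi^u_{z_n}w|$ for $w\in\Cone_{z_n}$.
\item[(C2)] On the $d_u$-planes in the cone, described by their slopes $E^u\to E^c$, the map induced by $A$ is a contraction by a factor $\frac12$.
\end{enumerate}
The local strong unstable manifolds have the following characterization.
\begin{enumerate}
\item[(C3)] Let $x\in\Lambda$ and $t_*\in[T,2T]$. If $\Phi_{-nt_*}y-\Phi_{-nt_*}x$ lies in $\Cone_{\Phi_{-nt_*}x}$ and has length at most $\rho$ for all $n\ge0$, then $y\in W^u(x)$.
\end{enumerate}

\begin{lm}\label{l:expand}
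Assume one of the following:
\begin{enumerate}
\item[(i)] $\Lambda$ is thin and $S=\Lambda$;
\item[(ii)] $\ell=d_u$, and $S\subset\Lambda$ is compact and $u$-null.
\end{enumerate}
Let $\beta\in(0,1)$. If $\gamma$ is small enough, then for every $\gamma$-sequence, every disc $\phi$ of size $s\le\gamma$, and every $N\ge3\log(1/s)$,
\[
m_\phi\{z:\ z_0,\dots,z_N\in\Lambda_\gamma,\ z_N\in S_\gamma\}\le\beta .
\]
\end{lm}

\begin{proof}
Let $P$ be the set of parameters $v$, $|v|\le s$, for which $\phi(v)$ belongs to the set in question.

(i) It is enough to show that $P$ has diameter at most $\beta s$. Suppose that $v,v'\in P$ and $|v-v'|\ge\beta s$. Put $z=\phi(v)$ and $z'=\phi(v')$. By (C1), as long as $|z_n'-z_n|\le\rho$, this difference stays in the cone and its unstable component at least doubles at each step. So it first exceeds $\rho$ at some time $n+1\le N$. The maps are uniformly Lipschitz. Hence $|z_n'-z_n|\ge c\rho$, and $n\to\infty$ as $s\to0$.

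If this occurred for arbitrarily small $\gamma$, a subsequential limit of the pairs $(z_n,z'_n)$ would consist of two distinct points of $\Lambda$ that satisfy the hypothesis of (C3). This contradicts thinness.

(ii) Put $\rho_1=\rho/(1+K)$. Let $v\in P$ and $z=\phi(v)$. Near $z$, the disc contains a graph over the ball of radius $c_0s$ in $E^u_z$. By (C1), the radius of such a graph at least doubles under each $F_n$ until it reaches $\rho_1$, and from then on we truncate it at that radius. So the $N$th image of the disc contains a $K$-Lipschitz graph $D_v$ over the ball of radius $\rho_1$ in $E^u_{z_N}$, centered at $z_N$. The preimage of $D_v$ at time $n$ has diameter at most $C2^{n-N}$. For $t\le\rho_1$, let $P_v(t)\subset\{|v'|\le2s\}$ be the set of parameters of the part of $D_v$ that lies over the ball of radius $t$.

We first bound the distortion. Let $y_n,y_n'$ be the orbits of two points of $\phi(P_v(\rho_1))$, and let $\Pi_n,\Pi_n'$ be the slopes of the tangent planes at these points. By (C2),
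\[
\|\Pi_{n+1}-\Pi'_{n+1}\|\le\tfrac12\|\Pi_n-\Pi_n'\|+C|y_n-y'_n| .
\]
Thus $\sum_{n\le N}(|y_n-y_n'|+\|\Pi_n-\Pi'_n\|)\le C$. The logarithm of the Jacobian of $F_n$ along the graph, read in $E^u$-coordinates, is a Lipschitz function of the point and the slope. Hence the Jacobian of the map from $P_v(\rho_1)$ to $E^u_{z_N}$ varies by at most a constant factor.

Let $\omega$ be the supremum, over $v\in P$, of the Lebesgue measure of the projection of $D_v\cap S_\gamma$ onto $E^u_{z_N}$. For any fixed $t_0\in(0,\rho_1)$, the distortion bound gives
\begin{equation}\label{dist}
|P\cap P_v(\rho_1)|\le C\omega\,|P_v(t_0)| .
\end{equation}
Choose $t_0$ to be a small multiple of $\rho_1$. If $P_{v'}(t_0)$ meets $P_v(t_0)$, then $P_{v'}(t_0)\subset P_v(\rho_1)$. Indeed, $P_{v'}(t_0)$ is connected and its $N$th image has diameter $O(t_0)$, so it cannot reach the boundary of $P_v(\rho_1)$. Take a maximal family of points $v\in P$ for which the sets $P_v(t_0)$ are disjoint. The corresponding sets $P_v(\rho_1)$ cover $P$. Summing \eqref{dist} over the family gives $|P|\le C\omega s^{d_u}$.

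It remains to show that $\omega\to0$ as $\gamma\to0$, uniformly in the other data. Suppose not. Along a subsequence, the centers $z_N$ converge to some $x\in\Lambda$, and the graphs $D_v$ converge uniformly to a graph $D$ over $E^u_x$. Since $N\to\infty$, (C3) shows that $D\subset W^u(x)$. As $S$ is closed, the reverse Fatou lemma shows that the projection of $D\cap S$ has positive measure. This is impossible, because $S$ is $u$-null.
\end{proof}

\section{Proof of the main result}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $S$ be as in Lemma \ref{l:expand}, and let $\beta\in(0,1)$. Choose $\gamma\le\gamma_0$ as in that lemma, so small that the closure of $U=\Lambda_\gamma$ lies in $U_0$ and meets no other Morse set. Let $s,p,\tau,i_*$ be as in Proposition \ref{p:spread}, and fix $n_0$ with $(1-p)^{n_0}\le\beta$. We write $\Delta$ for any quantity of the form $C\log(1/r)e^{-\kappa/h}$, with constants that may depend on $S$ and $\beta$.

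Let $\tau_1,\tau_2,\dots$ be independent copies of $\tau$. For $0\le n\le n_0$, put
\[
t_n=6T\log(1/s)+\tau_1+\dots+\tau_n,\qquad
\varphi_n(x,i)=\PP_{x,i}\{X([0,t_n])\subset U,\ X(t_n)\in S_\gamma\}.
\]
These probabilities are the same for the original and the cut-off equation. Note that $t_n\le C\log(1/r)$.

Given $t_n$, divide $[0,t_n]$ into $N\ge3\log(1/s)$ equal intervals whose length lies in $[T,2T]$. By Lemma \ref{l:avg}(ii), the flow maps over these intervals form a $\gamma$-sequence except with probability $\Delta$. Lemma \ref{l:expand} then gives
\[
\int\varphi_n(z,i_*)\,m_\phi(dz)\le\beta+\Delta\qquad\text{for every disc $\phi$ of size $s$.}
\]
Let $M_n=\sup\varphi_n$. The function $\varphi_{n+1}$ vanishes outside $U$. On $U$, the Markov property gives $\varphi_{n+1}(x,i)\le\E_{x,i}\,\varphi_n(X(\tau),\alpha^\eps(\tau))$. Applying Proposition \ref{p:spread} to $\psi=M_n-\varphi_n$, we obtain
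\[
M_{n+1}\le(1-p)M_n+p(\beta+\Delta).
\]
Hence $M_{n_0}\le2\beta+\Delta$.

Now start the original equation from $\mu$. The time $t_{n_0}$ is independent of the process, so $X(t_{n_0})$ has the stationary law. By Lemma \ref{l:trap}(ii), the event that $X(t_{n_0})\in U$ but $X([0,t_{n_0}])\not\subset U$ has probability at most $\Delta$. Therefore
\begin{equation}\label{master}
\mu(S_\gamma)\le\int\varphi_{n_0}\,d\mu+\Delta\le2\beta\,\mu(U)+\Delta .
\end{equation}

For (a), take $S=\Lambda$ and $\beta=\frac14$. Then $S_\gamma=U$, and \eqref{master} gives $\mu(U)\le2\Delta$.

For (b), condition \eqref{range} gives $\Delta\to0$. Since $S_\gamma$ is open, every weak limit gives $S$ mass at most $2\beta$. As $\beta$ is arbitrary, every compact $u$-null set has mass zero. Inner regularity extends this to Borel sets.
\end{proof}

To cover coefficients that are only Lipschitz, we argue as in \cite{DHNY}. We use the following consequence of Girsanov's theorem and the entropy inequality.
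\begin{enumerate}
\item[(G)] Add to $W$ an adapted drift of size at most $\delta^{-1/2}$ during $[0,t]$. If an event determined by this interval has probability at least $\frac12$ for the modified equation, then it has probability at least $\frac14e^{-t/\delta}$ for the original one.
\end{enumerate}

\begin{prop}\label{p:lip}
Let $\bar f$ be $C^1$, and let the Morse set $\{x^*\}$ be a hyperbolic equilibrium that satisfies \eqref{old}. Then $\mu(N)\le Ce^{-\kappa/h}$ for some neighborhood $N$ of $x^*$.
\end{prop}

\begin{proof}
Choose a small ball $U$ around $x^*$ such that every forward orbit contained in $\overline U$ lies on the local stable manifold. Let $\kappa_0$ be the exponent in Lemma \ref{l:trap}(ii) for $U$.

Suppose first that $f_i(x^*)\notin E^s$ and $\delta=O(\eps)$. Let $y(t)$ solve $\dot y=f_i(y)$ with $y(0)=x^*$. The chain is in state $i$ throughout $[\eps,t]$ with probability at least $ce^{-Ct/h}$.

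Suppose instead that $\sigma_{ij}(x^*)\notin E^s$ and $\eps=O(\delta)$. Let $y(t)$ solve $\dot y=\bar f(y)+\nu_i\sigma_{ij}(y)$ with $y(0)=x^*$. This is the averaged equation obtained by adding the drift $\delta^{-1/2}\1_{\{\alpha^\eps=i\}}$ to $W_j$, so (G) and Lemma \ref{l:avg} apply.

In both cases, the process started close enough to $x^*$ reaches any prescribed neighborhood of $y(t)$ with probability at least $ce^{-C_1t/h}$, where $C_1$ does not depend on $t$. Since $\dot y(0)\notin E^s$, the point $y(t)$ is off the local stable manifold for small $t>0$. Its $\Phi$-orbit therefore leaves $\overline U$ in finite time. Fix such a $t$ with $C_1t<\kappa_0/2$. From some neighborhood $N$ of $x^*$, the process then leaves $U$ in bounded time with probability at least $ce^{-\kappa_0/(2h)}$. Lemma \ref{l:trap}(ii) gives $\mu(N)\le Ce^{-\kappa_0/(2h)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:cycle} and \ref{t:srb}]
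Consider a weak limit of $\mu^{\eps,\delta}$, and let $\Gen$ be the generator of $(X,\alpha^\eps)$. For smooth $\varphi$ with compact support we have $\int\eps\,\Gen\varphi\,d\mu^{\eps,\delta}=0$, and $\eps\,\Gen\varphi\to Q\varphi$ uniformly. So the limit has the form $\bar\mu\otimes\nu$. The measure $\bar\mu$ is $\Phi$-invariant by Lemma \ref{l:avg}(i), and it is carried by the Morse sets by Lemma \ref{l:trap}(i).

In Theorem \ref{t:cycle}, Theorem \ref{t:main}(a) and Proposition \ref{p:lip} show that $\bar\mu$ is carried by $\Gamma$. The only invariant probability measure on $\Gamma$ is its occupation measure, and the theorem follows from tightness.

For Theorem \ref{t:srb}, we use two results of Bowen and Ruelle on a basic set $\Lambda$ of a $C^2$ flow \cite[Theorems 5.1 and 5.6]{BR}. If $\Lambda$ is not an attractor, its stable set has zero Lebesgue measure. If $\Lambda$ is an attractor, Lebesgue-almost every point of its basin is generic for the SRB measure.

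The stable lamination is absolutely continuous \cite{PS89}. So if a subset of $\Lambda$ is not $u$-null, the union of the weak stable manifolds through it has positive Lebesgue measure. It follows that a basic set that is not an attractor is $u$-null, and that the nongeneric points of an attractor form a $u$-null set.

By Theorem \ref{t:main}(a), $\bar\mu$ is carried by the attractors. By Theorem \ref{t:main}(b), on each attractor with $d_u\ge1$, $\bar\mu$-almost every point is generic for the SRB measure. Since $\bar\mu$ is invariant, integrating the time averages shows that its restriction to this attractor is a multiple of the SRB measure. Attractors with $d_u=0$ are sinks or cycles, and for them the claim is immediate.
\end{proof}

\section{Proofs of Theorems \ref{t:nec} and \ref{t:range}}\label{s:sharp}

\begin{proof}[Proof of Theorem \ref{t:nec}]
By Nagano's theorem \cite{Nag66}, a Lie algebra of analytic vector fields has an integral manifold through every point. So there is a local submanifold $\Sigma\ni x^*$ to which all the fields $f_i,\sigma_{ij},g_i^\circ$ are tangent, and $T_{x^*}\Sigma\subset E^s$. The field $\bar f$ is tangent to $\Sigma$, and $x^*$ is a sink of $\bar f|_\Sigma$. Choose a compact neighborhood $\K$ of $x^*$ in $\Sigma$ that is attracted to $x^*$ and on whose boundary $\bar f$ points inward.

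Let $\chi$ be a smooth function that equals $1$ near $x^*$ and is supported in a small ball disjoint from that boundary. Replace $f_i,\sigma_i,g_i$ by
\[
\bar f+\chi(f_i-\bar f),\qquad\chi\sigma_i,\qquad\chi^2g_i .
\]
This does not change $\bar f$. In Stratonovich form, the coefficient of $\delta$ in the new drift is $\chi^2g_i^\circ-\frac12\chi\sum_j(\nabla\chi\cdot\sigma_{ij})\sigma_{ij}$. Thus all fields of the new Stratonovich equation are tangent to $\Sigma$, and only $\bar f$ acts near the boundary of $\K$.

The process therefore never leaves $\K$. By the Krylov--Bogolyubov theorem, it has an invariant probability measure on $\K\times\M$. As in the previous proof, every limit of these measures is $\bar\mu\otimes\nu$ with $\bar\mu$ invariant under $\Phi$. Since $\K$ is attracted to $x^*$, we have $\bar\mu=\boldsymbol\delta_{x^*}$.
\end{proof}

\subsection{The examples of Theorem \ref{t:range}}

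In both examples, the stronger noise preserves a hyperplane that contains the cycle and a saddle. The long stay near the cycle brings the process doubly exponentially close to this hyperplane. A rare fluctuation then carries it to the saddle, where it is held for just as long.

Use coordinates $(x,y,w)\in\R\times\R\times\mathbb C$, and let $e_1,\dots,e_4$ be the standard basis of $\R^4$. Put
\[
\lambda=1-x^2-y^2,\qquad\bar f=\big(\lambda x+\tfrac14,\ \lambda y,\ (x+\mathrm i-|w|^2)w\big).
\]
The $(x,y)$-equation is the gradient flow of $\frac14\lambda^2-\frac14x$. Its equilibria are the points $(x_j,0)$, where
\[
-1<x_1<-0.6,\qquad-0.4<x_2<0,\qquad1<x_3<2
\]
are the roots of $x-x^3+\frac14$. They are a saddle, a source and a sink, in this order.

The points $(x_j,0,0)$ are hyperbolic equilibria of $\bar f$. The direction $e_2$ is unstable at the first two, and the $w$-plane is unstable at the third. The circle $\Gamma=\{x=x_3,\ y=0,\ |w|^2=x_3\}$ is a stable cycle. The flow is dissipative, and $\frac d{dt}|w|^2=2|w|^2(x-|w|^2)$. So on a bounded complete orbit, either $w\equiv0$ or $(x,y)\equiv(x_3,0)$. Hence $(x_2,0,0)$, $(x_1,0,0)$, $(x_3,0,0)$ and $\Gamma$ form a Morse decomposition of the global attractor.

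Let $\M=\{\pm1\}$, with both jump rates of $Q$ equal to one. Let $\chi(x)\in[0,1]$ be smooth, equal to $1$ on $[-0.4,2]$, and zero outside $(-0.5,3)$. The two systems are
\[
\text{(I)}\quad f_{\pm}=\bar f\pm\chi e_1,\quad\sigma=I;\qquad\qquad
\text{(II)}\quad f_\pm=\bar f\pm(e_2+e_3),\quad\sigma=\chi e_1 .
\]
At each equilibrium, some column of $\sigma$ in (I), and the field $f_+$ in (II), lies outside $E^s$. Powers of $1+x^2+y^2+|w|^2$ are Lyapunov functions. So invariant probability measures exist, and all their moments are bounded uniformly for $\eps,\delta\le1$.

\begin{proof}[Proof of Theorem \ref{t:range}]
Put $r=\delta$ in (I) and $r=\eps$ in (II). We show that there is $c_1$ such that convergence to a measure on $\Gamma$ is impossible when $h\log\log(1/r)\ge c_1$. This is enough, because multiplying $Q$ by a small constant in (I), or $\sigma$ by a large constant in (II), turns $c_1$ into any prescribed $c$. In this regime $r=o(h)$.

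Suppose, to the contrary, that $(x,y)\to(x_3,0)$ in probability under $\mu=\mu^{\eps,\delta}$.

\emph{Step 1: $y$ is very small.} We use a logarithmic test function, as in the theory of stochastic persistence \cite{BS}. Put $\tilde y=y$ in (I) and $\tilde y=y+\frac\eps2\alpha^\eps$ in (II). In both cases, for $V\in C^2(\R)$,
\begin{equation}\label{gen}
|\Gen V(\tilde y)-\lambda yV'(\tilde y)|\le\tfrac r2\sup|V''|,\qquad|y-\tilde y|\le r .
\end{equation}
Take $V(\tilde y)=\log(\tilde y^2+r^{1/2})$, for which $|V'|\le r^{-1/4}$ and $|V''|\le2r^{-1/2}$. Since $\int\Gen V\,d\mu=0$, we get
\[
\int\lambda\,\frac{\tilde y^2}{\tilde y^2+r^{1/2}}\,d\mu\to0 .
\]
But $\lambda$ converges in $L^1(\mu)$ to the negative constant $1-x_3^2$. Hence $\mu\{|\tilde y|\le r^{1/4}\}\to1$.

\emph{Step 2: $y$ stays small for a long time.} Start from any point with $1\le x\le2$ and $|\tilde y|\le r^{1/4}$. Put $T_r=\frac1{10}\log(1/r)$, and let $\zeta$ be the first time at which $|y|\ge0.1$ or $|x|\ge4$. Since $\lambda\le1$, \eqref{gen} gives $\Gen\tilde y^2\le2\tilde y^2+Cr$ before time $\zeta$. Therefore
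\[
\E\,\tilde y(T_r\wedge\zeta)^2\le e^{2T_r}(r^{1/2}+Cr)\to0 .
\]

Consider the intervals $[-4,-3]$, $[-0.6,-0.5]$ and $[3,4]$, on which $\chi=0$. For $|y|\le0.1$, the drift of $x$ is positive on the first and negative on the other two. The only noise acting on $x$ there is $\sqrt r\,W_1$ in (I), and there is none in (II). By Doob's inequality, the probability that $x$ crosses one of these intervals against the drift before time $T_r\wedge\zeta$ is $O(rT_r)$, which tends to zero.

So with probability tending to one, $\zeta>T_r$, and if $x$ reaches $-0.6$ before $T_r$, it stays below $-0.5$ until $T_r$.

\emph{Step 3: $x$ reaches $-0.6$.} For $-0.6\le x\le4$ and $|y|\le0.1$, we have
\[
\lambda x+\tfrac14-\chi(x)\le-\tfrac1{20}.
\]
In (I), the left side is the drift of $x$ while the chain is held in state $-1$. In (II), it is the drift of $x$ after we add the drift $-\delta^{-1/2}$ to $W$, and (G) applies. So there is $C_2$ with the following property. In each time interval of length $200$, conditionally on the past, with probability at least $e^{-C_2/h}$ either $x$ reaches $-0.6$ or $\zeta$ has occurred. The probability that neither happens by time $T_r$ is at most
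\[
(1-e^{-C_2/h})^{\lfloor T_r/200\rfloor}.
\]
This tends to zero if $\log\log(1/r)\ge2C_2/h$.

Take $c_1=2C_2$. The three steps show that the stationary process satisfies $x(T_r)\le-0.5$ with probability tending to one. This contradicts $x\to x_3$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l:avg}}

(i) By stopping when $|X(t)-\Phi_tx|$ reaches $\gamma$, we may assume that the coefficients are bounded and Lipschitz. Put $u_i(t)=\int_0^t(\1_{\{\alpha^\eps(v)=i\}}-\nu_i)\,dv$ and $M(t)=\sqrt\delta\int_0^t\sigma\,dW$. Then
\[
X(t)-\Phi_tx=\int_0^t\big[f(X,\alpha^\eps)-f(\Phi_vx,\alpha^\eps)\big]\,dv+\sum_i\int_0^tf_i(\Phi_vx)\,du_i(v)+M(t)+O(\delta).
\]
Integration by parts in the sum, followed by Gronwall's inequality, gives
\[
\sup_{t\le T}|X(t)-\Phi_tx|\le C\Big(\delta+\sup_{t\le T}|M(t)|+\max_i\sup_{t\le T}|u_i(t)|\Big).
\]
The quadratic variation of $M$ is $O(\delta)$. Solving the Poisson equation for $Q$ shows that $u_i$ differs by $O(\eps)$ from a martingale whose jumps and predictable quadratic variation are $O(\eps)$. The exponential martingale inequalities now give the claim.

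(ii) The $3$-jet of $\Psi_t$ at $x$ solves an equation of the form \eqref{sde} with smooth coefficients. The corresponding averaged equation is the one solved by the $3$-jet of $\Phi_t$. Let $D(x)$ be the distance between the two jets at time $t$. It vanishes outside a fixed ball, and all its moments are bounded uniformly in $x$, $\eps$ and $\delta$ \cite[Section 4.6]{Kun90}. The proof of (i) applies to the jet equation. So for every $\gamma'>0$ we have $\PP\{D(x)>\gamma'\}\le Ce^{-\kappa/h}$, uniformly in $x$. By the Cauchy--Schwarz inequality,
\[
\E\int D(x)^{d+1}\1_{\{D(x)>\gamma'\}}\,dx\le Ce^{-\kappa/(2h)}.
\]
By Markov's inequality, $\|D\|_{L^{d+1}}\le C_0\gamma'$ except with probability $Ce^{-\kappa/(2h)}$, where $C_0$ does not depend on $\gamma'$. The Sobolev embedding $W^{3,d+1}\subset C^2$ completes the proof. \qed

\end{document}
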